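\documentclass[twoside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\newcommand{\At}{\tilde{A}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Very weak solutions: a short proof]{A short proof of existence, uniqueness and weighted regularity for very weak solutions to nonlinear elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bul\'{\i}\v{c}ek, Diening and Schwarzacher proved that monotone elliptic systems which are asymptotically linear can be solved for data in $L^q$, for every $q>1$, with estimates for all Muckenhoupt weights and, under a stronger asymptotic condition, with uniqueness. We give a short proof of their theorem, starting from the unweighted linear $L^q$ theory.

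The main point is that the approximate gradients are bounded, on large measurable sets, in Lebesgue spaces of arbitrarily high exponent. On such a set the nonlinear limit is identified by Rellich's theorem and H\"older's inequality. Regularity and uniqueness follow from one contraction argument. No Lipschitz truncation, biting lemma or extrapolation is needed.
\end{abstract}

\keywords{nonlinear elliptic systems, very weak solution, monotone operator, div--curl lemma, Muckenhoupt weights}
\subjclass[2020]{35J57, 35J60, 35A01, 42B37}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $\mathcal C^1$-domain and let $N\ge 1$. Given $f:\Omega\to\R^{n\times N}$, we look for $u:\Omega\to\R^N$ such that
\begin{equation}\label{eq:sys}
\begin{aligned}
-\dive A(x,\nabla u)&=-\dive f&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
The mapping $A:\Omega\times\R^{n\times N}\to\R^{n\times N}$ is measurable in the first variable and continuous in the second. For some $c_1,c_2>0$, almost all $x$ and all $\eta,\xi$, it satisfies
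\begin{align}
A(x,\eta)\cdot\eta&\ge c_1|\eta|^2-c_2&&\text{(coercivity)},\label{eq:coer}\\
|A(x,\eta)|&\le c_2(1+|\eta|)&&\text{(growth)},\label{eq:growth}\\
(A(x,\eta)-A(x,\xi))\cdot(\eta-\xi)&\ge0&&\text{(monotonicity)}.\label{eq:mon}
\end{align}
We call $A$ strictly monotone if \eqref{eq:mon} is strict for $\eta\ne\xi$.

For $f\in L^2$, the Browder--Minty theorem gives a solution in $W^{1,2}_0$; see \cite{Minty}. Does $f\in L^q$ give a solution in $W^{1,q}_0$, and is it unique? Without further structure there are two obstructions. The dependence of $A$ on $\eta$ can destroy regularity for large $q$, as in the examples of \v{S}ver\'ak and Yan \cite{SY}. The dependence on $x$ can destroy uniqueness for $q<2$, even for linear equations, as shown by Serrin \cite{Serrin}.

Bul\'{\i}\v{c}ek, Diening and Schwarzacher \cite{BDS} answered the question for all $q\in(1,\infty)$ when $A$ approaches, for large $|\eta|$, a linear map with continuous coefficients. Their proof has two long parts.

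The first is a weighted estimate for linear systems. Other proofs and extensions for scalar equations were later given by Adimurthi, Mengesha and Phuc \cite{AMP}, using sharp maximal functions, and by Saari, Wang and Wei \cite{SWW}, using sparse domination.

The second is the passage to the limit in the nonlinearity when $q<2$, where the product $A(x,\nabla u)\cdot\nabla u$ need not be integrable. For this purpose \cite{BDS} develops a weighted biting div--curl lemma. Like the earlier lemma of Conti, Dolzmann and M\"uller \cite{CDM}, it rests on Lipschitz truncation, now in weighted spaces and combined with Chacon's biting lemma. The method has since been carried over to $p$-Laplace systems \cite{BS,AM} and to non-Newtonian fluids \cite{BBS}. For related problems on convex polytopes see \cite{MOS}.

We show that the second part can be replaced by an elementary argument of a few lines. We also shorten the remaining steps and include a full proof of the weighted linear estimate.

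\section{Results}

Following \cite{BDS}, we call $A$ \emph{asymptotically Uhlenbeck} if there is a continuous map $\At$ from $\overline\Omega$ to the linear maps of $\R^{n\times N}$ with the following property: for each $\eps>0$ there is $k>0$ such that
\begin{equation}\label{eq:U}
|A(x,\eta)-\At(x)\eta|\le\eps|\eta|\qquad\text{for a.e. $x$ and all }|\eta|\ge k.
\end{equation}
By \eqref{eq:coer}, \eqref{eq:growth} and continuity, it follows that
\begin{equation}\label{eq:ell}
c_1|\eta|^2\le\At(x)\eta\cdot\eta\le c_2|\eta|^2\qquad\text{for all }x\in\overline\Omega,\ \eta\in\R^{n\times N}.
\end{equation}
We call $A$ \emph{strongly asymptotically Uhlenbeck} if, in addition, for each $\eps>0$ there is $k>0$ such that
\begin{equation}\label{eq:SU}
|\partial_\eta A(x,\eta)-\At(x)|\le\eps\qquad\text{for a.e. $x$ and all }|\eta|\ge k.
\end{equation}
(Integration along rays shows that no other tensor could appear in \eqref{eq:SU}.)

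A \emph{very weak solution} of \eqref{eq:sys} is a function $u$ which belongs to $W^{1,s}_0(\Omega;\R^N)$ for some $s>1$ and satisfies
\begin{equation}\label{eq:weak}
\int_\Omega A(x,\nabla u)\cdot\nabla\varphi\dx=\int_\Omega f\cdot\nabla\varphi\dx\qquad\text{for all }\varphi\in\mathcal C^{0,1}_0(\Omega;\R^N).
\end{equation}
The first two theorems are Theorems 2.1 and 2.3 of \cite{BDS}. From now on we omit target spaces from the notation.

\begin{theorem}\label{T1}
Assume \eqref{eq:coer}--\eqref{eq:mon} and \eqref{eq:U}, and let $f\in L^q(\Omega)$ with $1<q<\infty$. Then \eqref{eq:sys} has a very weak solution. Every very weak solution lies in $W^{1,q}_0(\Omega)$ and satisfies
\[
\int_\Omega|\nabla u|^q\dx\le C(A,\Omega,q)\Big(1+\int_\Omega|f|^q\dx\Big).
\]
If $A$ is strictly monotone and satisfies \eqref{eq:SU}, there is only one very weak solution.
\end{theorem}

This is the case $\omega\equiv1$ of the main theorem. The Muckenhoupt class $\Acal_p$ and the constant $[\omega]_p$ are recalled in Section~\ref{S:aux}.

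\begin{theorem}\label{T2}
Assume \eqref{eq:coer}--\eqref{eq:mon} and \eqref{eq:U}, and let $f\in L^{p_0}_{\omega_0}(\Omega)$ for some $p_0\in(1,\infty)$ and $\omega_0\in\Acal_{p_0}$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:sys} has a very weak solution.
\item[(ii)] For all $p\in(1,\infty)$ and $\omega\in\Acal_p$, every very weak solution satisfies
\begin{equation}\label{eq:est}
\int_\Omega|\nabla u|^p\omega\dx\le C(A,\Omega,p,[\omega]_p)\int_\Omega(1+|f|^p)\,\omega\dx.
\end{equation}
\item[(iii)] If $A$ is strictly monotone and satisfies \eqref{eq:SU}, there is only one very weak solution.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
In the arXiv version of \cite{BDS}, the right-hand side of \eqref{eq:est} is written as $C(1+\int_\Omega|f|^p\omega\dx)$. This follows from \eqref{eq:est} once the weight is normalized by $\int_\Omega\omega\dx\le1$, or once $C$ may depend on $\int_\Omega\omega\dx$. Such a convention is necessary. Indeed, let $0\ne\psi\in\mathcal C_c^\infty(\Omega)$, $A(x,\eta)=\eta-\nabla\psi(x)$ and $f=0$. Then $u=\psi$, and the constant weights $\omega\equiv t$, $t\to\infty$, all have $[\omega]_p=1$.
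\end{remark}

As in \cite{BDS}, measure data are covered as well.

\begin{corollary}\label{C}
Assume \eqref{eq:coer}--\eqref{eq:mon} and \eqref{eq:U}, and let $\mu$ be a finite $\R^N$-valued Radon measure on $\Omega$. Then the Dirichlet problem for $-\dive A(x,\nabla u)=\mu$ has a very weak solution. Every such solution satisfies $\|\nabla u\|_q\le C(A,\Omega,q)(1+|\mu|(\Omega))$ for $1<q<n'$. It is unique if $A$ is strictly monotone and satisfies \eqref{eq:SU}.
\end{corollary}

The proof of Theorem~\ref{T2} uses two tools. The first is the linear estimate \cite[Theorem 2.5]{BDS}, which we reprove. Write $Tf:=\nabla v$, where $v$ is the very weak solution of
\begin{equation}\label{eq:lin}
-\dive(\At\nabla v)=-\dive f\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega.
\end{equation}
By Lemma~\ref{L:CZ} below, $Tf$ is well defined whenever $f\in L^s(\Omega)$ for some $s>1$.

\begin{theorem}\label{T:lin}
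Let $\At\in\mathcal C(\overline\Omega)$ satisfy \eqref{eq:ell}, and let $1<p<\infty$ and $\omega\in\Acal_p$. There is $L=L(\At,\Omega,p,[\omega]_p)$ such that $\|Tf\|_{p,\omega}\le L\|f\|_{p,\omega}$ for all $f\in L^p_\omega(\Omega)$.
\end{theorem}

The second tool replaces the weighted biting div--curl lemma. It involves no weights, and the set $E$ in it is merely measurable.

\begin{theorem}[div--curl lemma on a measurable set]\label{T:dc}
Let $1<q<2$ and $q'<r<\infty$. Suppose that $w^k\rightharpoonup0$ in $W^{1,q}_0(\Omega)$, and that $(b^k)$ is bounded in $L^q(\Omega)$ with $\dive b^k=0$ in $\Omega$. If $E\subset\Omega$ is measurable and $(\nabla w^k)$ is bounded in $L^r(E)$, then
\[
\int_E b^k\cdot\nabla w^k\dx\to0.
\]
\end{theorem}

We now describe what is simplified and where the ideas come from.
\begin{itemize}
\item[1)] \emph{Existence.} We take from \cite{BDS} the truncation of $f$, the use of a negative power of $1+Mf$ as a weight, and the final appeal to Minty's trick. The difference is that we apply \eqref{eq:est} with an exponent $r>q'$ instead of $2$. This makes Theorem~\ref{T:dc} applicable on the sets $\{Mf\le j\}$. We know of no earlier statement of that theorem, but its ingredients are classical. They are the projection onto gradients, as in the div--curl lemma of Murat and Tartar \cite{Murat} and in the test functions of Iwaniec and Sbordone \cite{IS}, and a commutation argument in the spirit of \cite{Tartar}.
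\item[2)] \emph{Regularity and uniqueness.} The comparison with $\At$, and the idea of showing that two solutions differ by a $W^{1,2}_0$ function, are from \cite{BDS}. We obtain both conclusions from a contraction acting on two spaces at once, a variant of the perturbation method of Bojarski and Meyers (see \cite{Meyers}). This removes the approximation of weights and the extrapolation theorem.
\item[3)] \emph{The linear estimate.} Deriving gradient bounds from reverse H\"older inequalities goes back to \cite{CP,Shen}. We use the stopping-time argument of Lerner and Ombrosi \cite{Lerner,LO}, in the bilinear form of \cite{BFP}, which was adapted to elliptic equations in \cite{SWW}. Here all local solutions are obtained from the single global operator $T$. Thus interior and boundary cubes are treated together, with no reflection and no freezing of coefficients.
\end{itemize}

Section~\ref{S:aux} lists the standard results that we quote. Section~\ref{S:main} derives Theorems~\ref{T1} and~\ref{T2} from the two tools, which are proved in Sections~\ref{S:lin} and~\ref{S:dc}. Section~\ref{S:cor} proves the corollary.

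\section{Auxiliary tools}\label{S:aux}

\subsection{Weights and maximal functions}
Functions on $\Omega$ are extended by zero to $\R^n$. Cubes have sides parallel to the axes, and $\kappa Q$ is the concentric dilate of $Q$ by the factor $\kappa$. We write
\[
\avg{h}_{s,Q}:=\Big(\frac1{|Q|}\int_Q|h|^s\dx\Big)^{1/s},\qquad M_sh(x):=\sup_{Q\ni x}\avg{h}_{s,Q},\qquad M:=M_1.
\]
The Hardy--Littlewood inequality gives $|\{M_sh>\lambda\}|\le C(n)\lambda^{-s}\|h\|_s^s$. For $1<p<\infty$, a weight $\omega$ on $\R^n$ belongs to $\Acal_p$ if
\[
[\omega]_p:=\sup_Q\,\avg{\omega}_{1,Q}\,\avg{\omega^{1-p'}}_{1,Q}^{p-1}<\infty.
\]
The norm of $L^p_\omega$ is $\|h\|_{p,\omega}:=(\int|h|^p\omega\dx)^{1/p}$. The following facts can be found in \cite[Chapter 7]{Grafakos}.

\begin{lemma}\label{L:w}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] Let $\omega\in\Acal_p$ and $\sigma:=\omega^{1-p'}$. There is $s\in(1,2)$ such that $M_s$ is bounded on $L^p_\omega(\R^n)$ and on $L^{p'}_\sigma(\R^n)$. The exponent $s$ and the bounds depend only on $n$, $p$ and $[\omega]_p$. In particular, $L^p_\omega(\Omega)\hookrightarrow L^s(\Omega)$.
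\item[(b)] If $f\in L^1(\R^n)$ and $0<\beta<p-1$, then $(1+Mf)^{-\beta}\in\Acal_p$.
\end{enumerate}
\end{lemma}

Part (a) is Muckenhoupt's maximal theorem together with the fact that $\omega\in\Acal_{p/s}$ and $\sigma\in\Acal_{p'/s}$ for $s$ close to $1$. Part (b) is the Coifman--Rochberg theorem, applied to $M(1+|f|)=1+Mf$.

\subsection{Unweighted linear theory}
The only elliptic regularity result that we quote is the classical one from which \cite{BDS} also starts.

\begin{lemma}[{\cite[Lemma 2]{DM}}]\label{L:CZ}
Let $\At\in\mathcal C(\overline\Omega)$ satisfy \eqref{eq:ell} and let $1<s<\infty$. For each $f\in L^s(\Omega)$, problem \eqref{eq:lin} has exactly one distributional solution $v\in W^{1,s}_0(\Omega)$, and $\|\nabla v\|_s\le C(\At,\Omega,s)\|f\|_s$.
\end{lemma}

Since $\Omega$ is bounded, uniqueness shows that $Tf$ does not depend on $s$. So $T$ is a single linear operator, bounded on every $L^s(\Omega)$ with $1<s<\infty$. We also use that a function in $W^{1,s}_0(\Omega)$ whose gradient is in $L^t(\Omega)$, $t<\infty$, belongs to $W^{1,t}_0(\Omega)$.

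\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S:main}

It suffices to prove Theorem~\ref{T2}. By Lemma~\ref{L:w}(a), we may fix $q\in(1,2)$ with $f\in L^q(\Omega)$. Put
\[
R(x,\eta):=A(x,\eta)-\At(x)\eta.
\]

\subsection{Uniform estimates}
The following lemma yields both (ii) and (iii).

\begin{lemma}\label{L:contr}
Let $1<p<\infty$, $\omega\in\Acal_p$ and $0\le g\in L^p_\omega(\Omega)$. Let $F\in L^s(\Omega)$ for some $s>1$. Suppose that for every $\eps>0$ there is a constant $C_\eps>0$ with
\begin{equation}\label{eq:small}
|F|\le\eps|TF|+g+C_\eps\qquad\text{a.e. in }\Omega.
\end{equation}
Then $\|TF\|_{p,\omega}\le2L\,\|g+C_{1/(2L)}\|_{L^p_\omega(\Omega)}$, with $L$ from Theorem~\ref{T:lin}.
\end{lemma}

\begin{proof}
After decreasing $s$, we have $L^p_\omega(\Omega)\subset L^s(\Omega)$. Choose $\eps$ so that $\eps T$ has norm at most $\frac12$ on both spaces. By \eqref{eq:small}, we can write $F=(\eps|TF|+g+C_\eps)\,\theta$ with a measurable matrix field $\theta$ satisfying $|\theta|\le1$. The map
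\[
z\mapsto T\big((\eps|z|+g+C_\eps)\,\theta\big)
\]
is a contraction on both spaces. Its unique fixed point in $L^s(\Omega)$ is $TF$. It also has a fixed point in the smaller space $L^p_\omega(\Omega)$, so $TF\in L^p_\omega(\Omega)$. Now \eqref{eq:small} with $\eps=1/(2L)$ gives
\[
\|TF\|_{p,\omega}\le L\|F\|_{p,\omega}\le\tfrac12\|TF\|_{p,\omega}+L\|g+C_{1/(2L)}\|_{L^p_\omega(\Omega)},
\]
and the finite first term on the right can be absorbed.
\end{proof}

To prove (ii), let $u$ be a very weak solution. We may assume $f\in L^p_\omega(\Omega)$. By \eqref{eq:U} and \eqref{eq:growth}, we have $|R(x,\eta)|\le\eps|\eta|+C_\eps$, where $C_\eps$ depends only on $A$ and $\eps$. Equation \eqref{eq:weak} says that $\nabla u=TF$ with $F:=f-R(\cdot,\nabla u)$. Hence Lemma~\ref{L:contr} applies with $g=|f|$ and gives \eqref{eq:est}.

\subsection{Existence of a solution}
Let $f^k:=f\chi_{\{|f|\le k\}}$, and let $u^k\in W^{1,2}_0(\Omega)$ be a solution with datum $f^k$, given by the Browder--Minty theorem. By \eqref{eq:est}, the sequence $(\nabla u^k)$ is bounded in $L^q(\Omega)$. Along a subsequence,
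\[
u^k\rightharpoonup u\quad\text{in }W^{1,q}_0(\Omega),\qquad A(\cdot,\nabla u^k)\rightharpoonup\overline A\quad\text{in }L^q(\Omega).
\]
Since $f^k\to f$ in $L^q(\Omega)$, we have $\int_\Omega(\overline A-f)\cdot\nabla\varphi\dx=0$ for all $\varphi\in\mathcal C^{0,1}_0(\Omega)$. It remains to show that $\overline A=A(\cdot,\nabla u)$.

Fix $r>q'$. By Lemma~\ref{L:w}(b), $\omega:=(1+Mf)^{q-r}$ belongs to $\Acal_r$. Since $|f^k|\le|f|\le Mf$ a.e., estimate \eqref{eq:est} gives
\[
\int_\Omega|\nabla u^k|^r\omega\dx\le C\int_\Omega(1+|f|^r)\,\omega\dx\le C\int_\Omega(1+|f|)^q\dx,
\]
with $C$ independent of $k$. Fix $j\in\mathbb N$ and put $E:=\Omega\cap\{Mf\le j\}$. On $E$ the weight is bounded from below. Hence $\nabla u^k$ and $A(\cdot,\nabla u^k)$ are bounded in $L^r(E)$, and they converge weakly in that space to $\nabla u$ and $\overline A$.

Apply Theorem~\ref{T:dc} with $w^k:=u^k-u$ and $b^k:=A(\cdot,\nabla u^k)-f^k$. On $E$ the function $f$ is bounded and equals $f^k$ for $k\ge j$, so $\int_Ef^k\cdot\nabla w^k\dx\to0$. We obtain
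\[
\int_EA(x,\nabla u^k)\cdot\nabla(u^k-u)\dx\to0.
\]
Minty's trick now applies in $L^2(E)$. For every $B\in L^2(E)$,
\[
0\le\int_E\big(A(x,\nabla u^k)-A(x,B)\big)\cdot(\nabla u^k-B)\dx\to\int_E\big(\overline A-A(x,B)\big)\cdot(\nabla u-B)\dx.
\]
Take $B=\nabla u-tG$ with $G\in L^2(E)$, divide by $t>0$ and let $t\to0$. By \eqref{eq:growth} and dominated convergence, $\int_E(\overline A-A(x,\nabla u))\cdot G\dx\ge0$. As $G$ is arbitrary, $\overline A=A(\cdot,\nabla u)$ a.e. in $E$. Since $Mf<\infty$ a.e., letting $j\to\infty$ proves (i).

\subsection{Uniqueness}
Condition \eqref{eq:SU} implies that, for every $\eps>0$,
\begin{equation}\label{eq:Rdiff}
|R(x,\eta)-R(x,\xi)|\le\eps|\eta-\xi|+C_\eps.
\end{equation}
Indeed, let $k$ be as in \eqref{eq:SU}. The segment from $\eta$ to $\xi$ meets the ball $\{|\cdot|\le k\}$ in at most one subsegment. Across that subsegment, $R$ changes by at most $2\sup_{|z|\le k}|R(x,z)|\le C_\eps$. On the rest of the segment the mean value inequality applies.

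Let $u_1,u_2$ be very weak solutions and put $F:=R(\cdot,\nabla u_2)-R(\cdot,\nabla u_1)$. Then $\nabla(u_1-u_2)=TF$. By \eqref{eq:Rdiff}, Lemma~\ref{L:contr} applies with $g=0$, $p=2$ and $\omega\equiv1$. Thus $u_1-u_2\in W^{1,2}_0(\Omega)$, and \eqref{eq:Rdiff} gives $F\in L^2(\Omega)$. The divergence-free field
\[
A(\cdot,\nabla u_1)-A(\cdot,\nabla u_2)=\At\nabla(u_1-u_2)-F
\]
therefore lies in $L^2(\Omega)$ and may be tested with $u_1-u_2$. Strict monotonicity gives $\nabla u_1=\nabla u_2$, hence $u_1=u_2$. This proves (iii). \qed

\section{Proof of Theorem~\ref{T:lin}}\label{S:lin}

Put $\kappa:=3^n$. In this section, constants depend only on $\At$, $\Omega$ and the exponents. Cubes may cross $\partial\Omega$.

\subsection{Local estimates}

\begin{lemma}\label{L:loc}
Let $1<s<r<\infty$ and let $Q$ be a cube. If $f\in L^s(\Omega)$ vanishes in $\kappa Q$, then $\avg{Tf}_{r,Q}\le C\avg{Tf}_{s,\kappa Q}$.
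\end{lemma}

\begin{proof}
Write $Tf=\nabla v$. We first show that, for $1<t<n$ and $t^*:=nt/(n-t)$,
\begin{equation}\label{eq:step}
\avg{\nabla v}_{t^*,Q}\le C\avg{\nabla v}_{t,3Q}\qquad\text{whenever $f=0$ in $3Q$.}
\end{equation}
We may assume that the right-hand side is finite. Let $\ell$ be the side length of $Q$. Take $\zeta\in\mathcal C_c^\infty(2Q)$ with $\zeta=1$ on $Q$ and $|\nabla\zeta|\le C/\ell$.

If $2Q\subset\Omega$, let $w$ be $v$ minus its mean over $3Q$. Otherwise let $w:=v$. In the latter case $w$ vanishes on a fixed proportion of $3Q$, because $\Omega$ is a bounded Lipschitz domain. In both cases $\zeta w\in W^{1,s}_0(\Omega)$, and the Sobolev--Poincar\'e inequality gives $\|w\|_{L^{t^*}(3Q)}\le C\|\nabla v\|_{L^t(3Q)}$.

For $\psi\in\mathcal C_c^\infty(\Omega)$ we have $\int_\Omega\At\nabla v\cdot\nabla(\zeta\psi)\dx=0$, and so
\[
\int_\Omega\At\nabla(\zeta w)\cdot\nabla\psi\dx=\int_\Omega\At(\nabla\zeta\otimes w)\cdot\nabla\psi\dx-\int_\Omega\At\nabla v\cdot(\nabla\zeta\otimes\psi)\dx.
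\]
By H\"older's inequality and Sobolev's inequality $\|\psi\|_{t'}\le C\|\nabla\psi\|_{(t^*)'}$, the right-hand side is bounded by $C\ell^{-1}\|\nabla v\|_{L^t(3Q)}\|\nabla\psi\|_{(t^*)'}$. By the Hahn--Banach theorem it equals $\int_\Omega G\cdot\nabla\psi\dx$ for some $G$ with $\|G\|_{t^*}\le C\ell^{-1}\|\nabla v\|_{L^t(3Q)}$. Therefore $\nabla(\zeta w)=TG$, and the boundedness of $T$ on $L^{t^*}(\Omega)$ gives \eqref{eq:step}.

Now choose $s=s_0<s_1<\dots<s_n=r$ with $1/s_i-1/s_{i+1}<1/n$. For each $i<n$ there is $t\in(1,n)$ with $t\le s_i$ and $t^*\ge s_{i+1}$: take $t=s_i$ if $s_i<n$, and $t$ close to $n$ otherwise. By \eqref{eq:step} and H\"older's inequality,
\[
\avg{\nabla v}_{s_{i+1},3^{n-i-1}Q}\le C\avg{\nabla v}_{s_i,3^{n-i}Q}.
\]
These $n$ inequalities prove the lemma.
\end{proof}

\subsection{Global estimates}
We claim that, for $1<s<2$, $f\in L^s(\Omega)$ and measurable $g$,
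\begin{equation}\label{eq:bil}
\int_\Omega|Tf|\,|g|\dx\le C\int_{\R^n}M_sf\,M_sg\dx.
\end{equation}
This implies the theorem. Indeed, with $s$ and $\sigma$ from Lemma~\ref{L:w}(a), the right-hand side is at most
\[
C\|M_sf\|_{p,\omega}\|M_sg\|_{p',\sigma}\le C\|f\|_{p,\omega}\|g\|_{p',\sigma},
\]
and we take the supremum over $\|g\|_{p',\sigma}\le1$.

To prove \eqref{eq:bil}, fix a cube $Q$ and put
\[
f_Q:=f\chi_{\kappa Q},\qquad\alpha:=\avg{f}_{s,\kappa Q},\qquad h:=|f_Q|+|Tf_Q|.
\]
By Lemma~\ref{L:CZ}, $\|h\|_s^s\le C\alpha^s|Q|$. Hence $|\{M_sh>K\alpha\}|\le\frac12|Q|$ for a large constant $K$ independent of $Q$ and $f$. Define the \emph{children} of $Q$ to be the maximal dyadic subcubes $P$ of $Q$ with $\avg{h}_{s,\kappa P}>K\alpha$, and let $E_Q$ be $Q$ with its children removed. Then
\begin{equation}\label{eq:stop}
|E_Q|\ge\tfrac12|Q|,\qquad h\le K\alpha\ \text{ a.e. in }E_Q,\qquad\avg{h}_{s,\kappa P}\le2^{n/s}K\alpha\ \text{ for each child }P.
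\end{equation}
The first property holds because the children lie in $\{M_sh>K\alpha\}$; in particular $Q$ is not its own child. The second is Lebesgue's differentiation theorem. The third follows from maximality, since $\kappa P\subset\kappa\hat P$ for the dyadic parent $\hat P$ of $P$.

Consider
\[
D_Q:=\chi_QTf_Q-\sum_{P\text{ child of }Q}\chi_PTf_P.
\]
On $E_Q$ we have $|D_Q|\le K\alpha$. On a child $P$ we have $D_Q=T(f_Q-f_P)$, and $f_Q-f_P$ vanishes in $\kappa P\subset\kappa Q$. Lemmas~\ref{L:loc} and~\ref{L:CZ} and \eqref{eq:stop} give
\[
\avg{D_Q}_{s',P}\le C\avg{Tf_Q}_{s,\kappa P}+C\avg{Tf_P}_{s,\kappa P}\le C\avg{Tf_Q}_{s,\kappa P}+C\avg{f}_{s,\kappa P}\le C\alpha.
\]
Thus $\avg{D_Q}_{s',Q}\le C\alpha$. By H\"older's inequality and $|Q|\le2|E_Q|$,
\begin{equation}\label{eq:DQ}
\int_Q|D_Q|\,|g|\dx\le C|Q|\,\avg{f}_{s,\kappa Q}\avg{g}_{s,Q}\le C\int_{E_Q}M_sf\,M_sg\dx.
\end{equation}

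Finally, let $\mathcal S$ consist of a cube $Q_0\supset\Omega$, its children, their children, and so on. The sets $E_Q$, $Q\in\mathcal S$, are pairwise disjoint. The $j$-th generation has total measure at most $2^{-j}|Q_0|$, so almost every point lies in only finitely many cubes of $\mathcal S$. At such a point the sum $\sum_{Q\in\mathcal S}D_Q$ telescopes to $Tf_{Q_0}=Tf$. Summing \eqref{eq:DQ} over $\mathcal S$ proves \eqref{eq:bil}. \qed

\section{Proof of Theorem~\ref{T:dc}}\label{S:dc}

Let $T_0$ be the operator $T$ for the Laplacian, and put $S:=I-T_0$. By Lemma~\ref{L:CZ}, for every $t\in(1,\infty)$ the operator $S$ is bounded on $L^t(\Omega)$ and annihilates gradients of $W^{1,t}_0(\Omega)$ functions.

Put $z^k:=\chi_E\nabla w^k$, which is bounded in $L^r(\Omega)$. The field $T_0z^k$ is the gradient of a function in $W^{1,q'}_0(\Omega)$, and $\dive b^k=0$. Hence
\begin{equation}\label{eq:pair}
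\int_Eb^k\cdot\nabla w^k\dx=\int_\Omega b^k\cdot Sz^k\dx.
\end{equation}
Fix $s\in(1,q)$ and define $t<\infty$ by $1/t=1/s-1/q$. For any $\zeta\in\mathcal C_c^\infty(\Omega)$,
\[
z^k=\nabla(\zeta w^k)-\nabla\zeta\otimes w^k+(\chi_E-\zeta)\nabla w^k.
\]
Since $S$ annihilates the first term,
\[
\|Sz^k\|_s\le C\|\nabla\zeta\|_\infty\|w^k\|_s+C\|\chi_E-\zeta\|_t\|\nabla w^k\|_q.
\]
By Rellich's theorem, $\|w^k\|_s\to0$. Letting first $k\to\infty$ and then $\zeta\to\chi_E$ in $L^t(\Omega)$, we find that $Sz^k\to0$ in $L^s(\Omega)$. But $(Sz^k)$ is bounded in $L^r(\Omega)$, and $s<q'<r$. By H\"older's inequality, $Sz^k\to0$ in $L^{q'}(\Omega)$. So the right-hand side of \eqref{eq:pair} tends to zero. \qed

\section{Proof of Corollary~\ref{C}}\label{S:cor}

For $1<q<n'$ we have $q'>n$, so $|\int_\Omega\varphi\cdot\mathrm d\mu|\le C|\mu|(\Omega)\|\nabla\varphi\|_{q'}$ for all $\varphi\in W^{1,q'}_0(\Omega)$. By the Hahn--Banach theorem, $\mu=-\dive f$ for some $f$ with $\|f\|_q\le C|\mu|(\Omega)$. The very weak solutions for $\mu$ and for $f$ are the same, and Theorem~\ref{T1} applies. \qed

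\end{document}
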